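\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ecd}{\operatorname{ecd}}
\newcommand{\asn}{\operatorname{asn}}
\newcommand{\acn}{\operatorname{acn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[affine stratifications and cohomological dimension]{On affine stratifications of varieties of cohomological dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of arbitrary characteristic. Schemes are separated and, unless another base is named, of finite type over $k$. A variety is an integral scheme. We write $\cd U$ for the largest $i$ such that $H^i(U,\mathcal F)\neq 0$ for some quasi-coherent sheaf $\mathcal F$, and $\ecd U$ for the corresponding number for torsion sheaves in the \'etale topology.

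The \emph{affine stratification number} $\asn U$ is the least $m$ for which there is a chain of closed subsets
$$U=Z_0\supset Z_1\supset\dots\supset Z_{m+1}=\emptyset$$
with every $Z_j\setminus Z_{j+1}$ affine. The \emph{affine covering number} $\acn U$ is the least $m$ such that $U$ is a union of $m+1$ affine open sets. Roth and Vakil \cite{RV} introduced the first of these invariants in connection with Looijenga's conjecture on the moduli space of curves. They proved the following.

\medskip

(i) $\cd U\leq \asn U\leq \acn U$. By Serre's criterion for affineness, if one of the three numbers is zero, then so are the other two.

(ii) $\ecd U\leq \dim U+\asn U$.

\medskip

So a short affine stratification is a geometric reason for the vanishing of cohomology, and in cohomological dimension zero it is the only reason. One would like to know whether Serre's criterion extends to positive cohomological dimension, even in a very weak form.

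\medskip

\noindent{\bf Question.} {\it Is $\asn U$ bounded by a function of $\cd U$, at least in characteristic zero? Is it bounded by a function of $\cd U$ and $\ecd U-\dim U$?}

\medskip

In characteristic $p>0$ the first part is known to have a negative answer. The variety of $t\times(t+1)$ matrices of rank $t$ has $\cd=1$ by Peskine and Szpiro \cite{PS}, while $\ecd-\dim=t$ by Bruns and Schw\"anzl \cite{BS}. In characteristic zero this variety has $\cd=t$. Ogus \cite{Og}, answering a question of Hartshorne \cite{Ha2}, showed that $\ecd-\dim$ can exceed $\cd$ in characteristic zero too: the complement of a Veronese embedding $\mathbb P^n\subset\mathbb P^N$ has $\cd=N-n-1$ and $\ecd\geq 2N-2$. Further examples are surveyed in \cite{TV}. But in the characteristic zero examples known to us $\cd$ grows along with $\asn$, and in all the examples known to us the lower bound on $\asn$ comes from (i) or (ii).

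We show that both parts of the question have a negative answer in every characteristic, already for smooth quasi-projective varieties of cohomological dimension one. In fact every pair of values allowed by (i) occurs.

\begin{theorem}\label{maintheorem}
Let $1\leq c\leq a$ be integers. There is a smooth quasi-projective toric variety $U$ over $k$ such that
$$\cd U=c,\qquad \ecd U\leq \dim U+c,\qquad \asn U=a.$$
The same three statements hold for every variety that admits a finite surjective morphism to $U$.
\end{theorem}

The dimension of $U$ grows with $a$, as it must, since $\asn U\leq\dim U$ \cite{RV}. Taking $c=1$ gives the following statement about affine open covers.

\begin{corollary}\label{maincoro}
For every $a$ there is a smooth quasi-projective variety $U$ with $\cd U=1$ and $\ecd U\leq\dim U+1$ such that neither $U$ nor any variety finite and surjective over $U$ is a union of $a$ affine open sets.
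\end{corollary}

The proof requires a lower bound on $\asn$ that does not come from the cohomology of $U$. Ours is a maximum principle. We show that a stratification of a toric variety with $r$ affine strata produces a non-negative function on the space of the fan which vanishes exactly on the fan and has a convexity property that we call $r$-convexity. We then construct fans that admit no such function.

Section 2 contains the construction. The varieties are built by repeatedly gluing two open sets along a torus, so the Mayer-Vietoris sequence shows that the cohomological dimensions stay small. The fans of the two open sets are interlocked in such a way that the maximum principle on each bounds the boundary values of the other. Circular estimates of this kind are familiar from Tartar's four-point configuration in the theory of separately convex functions \cite{Ta}. The notion of $r$-convexity is a polyhedral analogue of the $q$-plurisubharmonicity of Hunt and Murray \cite{HM}. Related convexity properties of amoebas and tropical varieties appear in \cite{Mi} and \cite{NS}.

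Section 3 does not involve toric varieties. There we attach to an affine stratification a boundary divisor whose negative multiples have few sections, and we deduce a purity theorem for this divisor.

In Section 4 we derive the maximum principle (Theorem \ref{principle}) and complete the proofs. Theorem \ref{maintheorem} is contained in Corollary \ref{final}.

\section{Doubling a fan}
Cones and fans lie in finite-dimensional $\QQ$-vector spaces, and cones are polyhedral unless stated otherwise. If $\Sigma$ is a fan in $W$ and $N\subset W$ is a lattice, then $|\Sigma|$ is the union of the cones of $\Sigma$, $N^*$ is the dual lattice and $X(\Sigma,N)$ is the toric variety. We use the standard dictionary between fans and toric varieties \cite[Chapters 3 and 4]{CLS}. We also use the fact that $\cd U'=\cd U$ whenever there is a finite surjective morphism $U'\to U$ \cite[1.1]{Ha1}.

\medskip

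\noindent{\bf Definition.} {\it Let $\Sigma$ and $\Sigma'$ be simplicial fans in $W$ and $W'$. We say that $\Sigma'$ is a double of $\Sigma$ if there are injective linear maps $\varphi_1,\varphi_2:W\to W'$ and non-zero simplicial cones $A_1,A_2\subset W'$ with $\spn(A_i)\cap\varphi_i(W)=0$, such that
$$\Sigma'=\Sigma_1\cup\Sigma_2,\qquad \Sigma_1\cap\Sigma_2=\{0\},$$
where $\Sigma_i$ consists of the faces of the cones $A_i+\varphi_i(\sigma)$, $\sigma\in\Sigma$.}

\medskip

Fix an integer $c\geq 1$. The fan of \emph{level} $c$ is the fan of the proper faces of the positive orthant in $\QQ^{c+1}$. For $r\geq c$, a fan of level $r+1$ is a double of a fan of level $r$.

\begin{lemma}\label{cover}
Let $\Sigma$ be a fan of level $r$, let $N$ be any lattice and let $U=X(\Sigma,N)$. Then

(i) $U$ is a union of non-empty torus-invariant open sets $O_1,\dots,O_t$, each a union of $c+1$ affine open sets, such that $O_j\cap(O_1\cup\dots\cup O_{j-1})$ is affine for every $j$;

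(ii) $\asn U\leq r$;

(iii) $\cd U\geq c$.
\end{lemma}

\emph{Proof.} If $r=c$, then $U$ is a union of $c+1$ affine charts and there is a finite surjective morphism $\mathbb A^{c+1}\setminus\{0\}\to U$. All three statements follow.

Assume the lemma for $\Sigma$ and all lattices. Let $\Sigma'$ be a double of $\Sigma$, let $U'=X(\Sigma',N')$ and let $U_i=X(\Sigma_i,N')$. Then $U'=U_1\cup U_2$, and $U_1\cap U_2$ is the torus $T$. The projection $W'\to W'/\spn(A_i)$ carries $\varphi_i(\Sigma)$ to a copy of $\Sigma$. The toric variety $B_i$ of this copy is the product of a torus and $X(\Sigma,N)$, for some lattice $N$. The induced morphism $U_i\to B_i$ is affine, because the preimage of the chart of $\sigma$ is the chart of $A_i+\varphi_i(\sigma)$. Hence (i) and (ii) hold for $U_1$ and $U_2$.

To get (i) for $U'$, list the open sets of $U_1$ and then those of $U_2$. Each of them contains $T$. So the first open set of $U_2$ meets the union of its predecessors in $T$, and the other intersections are the same as in $U_1$ or $U_2$.

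The set $U'\setminus T$ is the disjoint union of the closed sets $U_1\setminus T$ and $U_2\setminus T$, each of which has $\asn\leq r$. Hence $\asn U'\leq r+1$. Finally, the closure in $U'$ of the orbit of $A_1$ is isomorphic to $B_1$, which contains $X(\Sigma,N)$ as a closed subvariety. This gives (iii). \qed

\begin{corollary}\label{upper}
Let $U$ be as in Lemma \ref{cover} and let $U'\to U$ be finite and surjective. Then $\cd U'=c$, $\asn U'\leq r$, and $\ecd Z\leq \dim Z+c$ for every closed subscheme $Z\subset U'$.
\end{corollary}

\emph{Proof.} Stratifications pull back under finite morphisms, so $\asn U'\leq r$. Also $\cd U'=\cd U\geq c$.

Let $\mathcal F$ be a sheaf on $Z$. Put $e=0$ if $\mathcal F$ is quasi-coherent and $e=\dim Z$ if $\mathcal F$ is an \'etale torsion sheaf. On an affine open subset of $Z$ the cohomology of $\mathcal F$ vanishes above degree $e$ (see \cite[VI.7.2]{Mil} for the \'etale case). Hence on a union of $c+1$ affine open sets it vanishes above degree $e+c$. Let $O'_j\subset Z$ be the preimage of $O_j$ and let $Q_j=O'_1\cup\dots\cup O'_j$. Consider the Mayer-Vietoris sequence
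$$H^{i-1}(O'_j\cap Q_{j-1},\mathcal F)\to H^i(Q_j,\mathcal F)\to H^i(O'_j,\mathcal F)\oplus H^i(Q_{j-1},\mathcal F).$$
If $i>e+c$, the first term vanishes, since $c\geq1$ and $O'_j\cap Q_{j-1}$ is affine. Induction on $j$ gives $H^i(Z,\mathcal F)=0$. \qed

\medskip

We now turn to the property of fans that will yield the lower bound on $\asn$. All vector spaces are given arbitrary norms.

\medskip

\noindent{\bf Definition.} {\it Let $P\subset W$ be a cone, let $r\geq1$, and let $\rho:P\to\RR_{\geq0}$ satisfy $\rho(tx)=t\rho(x)$ for rational $t\geq 0$. We call $\rho$ $r$-convex if the following holds for every cone $\sigma\subset P$ containing no line and every linear form $\ell:W\to\RR$: if $\rho\leq\ell$ on all faces of $\sigma$ of dimension at most $r$, then $\rho\leq \ell$ on $\sigma$.

Let $\Sigma$ be a fan and let $P$ be the cone generated by $|\Sigma|$. We call $\rho$ tame if $\rho(x)\leq C\dist(x,|\Sigma|)$ for some constant $C$. A point $u\in P$ is $r$-trapped by $\Sigma$ if $\rho(u)=0$ for every tame $r$-convex function $\rho$ on $P$.}

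\medskip

For example, the fan of level $c$ is the union of the faces of dimension at most $c$ of the orthant. Taking $\ell=0$, we see that every point of the orthant is $c$-trapped by it. The next lemma shows that a suitably placed double raises the index by one.

\begin{lemma}\label{trap}
Let $\Sigma'$ be a double of $\Sigma$, let $P$ be the cone generated by $|\Sigma|$, and let $\deg$ be a rational linear form that is positive on $P\setminus\{0\}$. Let $u\in P$ be $r$-trapped by $\Sigma$. Assume that $\deg u<1$ and that
\begin{equation}\label{interlock}
\varphi_{3-i}(x)\in \deg(x)\varphi_i(u)+A_i\qquad\text{for } x\in P,\ i=1,2.
\end{equation}
Then every point of $\varphi_1(u)+A_1$ is $(r+1)$-trapped by $\Sigma'$.
\end{lemma}

\emph{Proof.} Let $\rho$ be a tame $(r+1)$-convex function on the cone generated by $|\Sigma'|$. Let $\mu_i$ be the supremum of $\rho(\varphi_i(x))/\deg x$ over $x\in P\setminus\{0\}$. It is finite because $\rho$ is tame. For $x\in P$ put
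$$\rho_i(x)=\max\Big\{0,\ \sup_{y\in A_i}\rho(y+\varphi_i(x))-\mu_i\deg x\Big\}.$$
Since $A_i+\varphi_i(|\Sigma|)\subset|\Sigma'|$, we have $\dist(y+\varphi_i(x),|\Sigma'|)\leq\|\varphi_i\|\dist(x,|\Sigma|)$ for all $y\in A_i$. Hence $\rho_i$ is finite and tame. It is clearly homogeneous.

We claim that $\rho_i$ is $r$-convex. Suppose that $\rho_i\leq\ell$ on the faces of dimension at most $r$ of a cone $\sigma\subset P$. Then $\ell\geq0$ on the rays of $\sigma$, hence on $\sigma$. Let $\ell'$ be a linear form on $W'$ that vanishes on $A_i$ and satisfies $\ell'\circ\varphi_i=\ell+\mu_i\deg$. A face of $A_i+\varphi_i(\sigma)$ has the form $F+\varphi_i(\sigma_0)$, where $F$ is a face of $A_i$ and $\sigma_0$ is a face of $\sigma$, and its dimension is $\dim F+\dim\sigma_0$. Suppose this dimension is at most $r+1$, and let $y\in F$, $x\in\sigma_0$. If $F=0$, then
$$\rho(\varphi_i(x))\leq\mu_i\deg x\leq\ell'(\varphi_i(x)).$$
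If $F\neq0$, then $\dim\sigma_0\leq r$, so
$$\rho(y+\varphi_i(x))\leq\rho_i(x)+\mu_i\deg x\leq\ell'(y+\varphi_i(x)).$$
As $\rho$ is $(r+1)$-convex, $\rho\leq\ell'$ on all of $A_i+\varphi_i(\sigma)$. Together with $\ell\geq 0$ this gives $\rho_i\leq\ell$ on $\sigma$, which is the claim.

It follows that $\rho_i(u)=0$, that is,
\begin{equation}\label{bound}
\rho\leq\mu_i\deg u\quad\text{on } \varphi_i(u)+A_i.
\end{equation}
By (\ref{interlock}) and homogeneity, $\mu_2\leq\mu_1\deg u$ and $\mu_1\leq\mu_2\deg u$. Since $\deg u<1$, both $\mu_i$ are zero, and (\ref{bound}) finishes the proof. \qed

\medskip

We have to arrange (\ref{interlock}) while keeping the toric variety smooth and quasi-projective. Quasi-projectivity is expressed by the forms $\ell_\sigma$ in the following theorem. The parameter $\varepsilon$ is needed only to make the induction work.

\begin{theorem}\label{construction}
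Let $r\geq c$ and $\varepsilon>0$. There exist a fan $\Sigma$ of level $r$ in a space $W$ and a lattice $N\subset W$ for which $\Sigma$ is smooth, together with the following data. Here $V$ is the set of primitive generators of the rays of $\Sigma$.

(a) A point $u$ that is $r$-trapped by $\Sigma$ and does not lie in the linear span of any cone of $\Sigma$.

(b) A rational linear form $\deg$, positive on $V$, and rational numbers $h(v)$ with $0\leq h(v)\leq\varepsilon\deg v$ for $v\in V$.

(c) For each maximal cone $\sigma$, a rational linear form $\ell_\sigma$ such that $\ell_\sigma(u)=\deg u$ and $\ell_\sigma(v)\geq h(v)$ for all $v\in V$, with equality if and only if $v\in\sigma$.
\end{theorem}

\emph{Proof.} For $r=c$ take $N=\ZZ^{c+1}$, $u=(1,\dots,1)$ and $h=0$. Let $\deg$ be the sum of the coordinates, and let $\ell_\sigma=(c+1)x_j$ for the facet $\sigma$ given by $x_j=0$.

Assume the theorem for $r$ and all $\varepsilon$. We prove it for $r+1$ and a given $\varepsilon'>0$. Let $\delta=\min\{1/8,\varepsilon'/4\}$ and take data of level $r$ with $\varepsilon=\delta/2$. Multiplying $\deg$, $h$ and the $\ell_\sigma$ by a common positive integer, we may assume that $\deg$ takes integer values on $V$.

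First we normalize $u$. Conditions (a) and (c) are unaffected if $u$ is replaced by a positive rational multiple, so we may assume $u\in N$. For each cone $\sigma$, the image of $u$ in the free group $N/(N\cap\spn\sigma)$ is non-zero. Choose a prime $q$ that divides none of these images, and so large that some integer $b$ prime to $q$ satisfies $\delta<\frac bq\deg u<2\delta$. The lattice $N+\ZZ\frac uq$ meets each $\spn\sigma$ in the same group as $N$ does. So $\Sigma$ is smooth for this lattice as well, with the same set $V$. We replace $N$ by this lattice and $u$ by $\frac bq u$. Writing $\tau=\deg u$, we now have
$$u\in N,\qquad 2\varepsilon<\tau<\tfrac14,\qquad 2\tau<\varepsilon'.$$

Put $\tilde\ell_\sigma=\ell_\sigma+\frac\tau2\deg$, $\tilde h(v)=h(v)+\frac\tau2\deg v$ and $\gamma=\tau(1+\frac\tau2)$. Then
\begin{equation}\label{estimates}
\tfrac\tau2\deg v\leq\tilde h(v)\leq\tau\deg v,\qquad \tilde\ell_\sigma(u)=\gamma,\qquad \tau<\gamma<2\tau.
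\end{equation}
Moreover $\tilde\ell_\sigma(v)\geq\tilde h(v)$, with equality if and only if $v\in\sigma$. Let $\Omega$ be the set of rational linear forms $\lambda$ on $W$ such that
$$\lambda(u)>0\qquad\text{and}\qquad \lambda(v)>\tau\deg(v)\lambda(u)\ \text{ for all } v\in V.$$
This set is open, convex and stable under positive scalars. It contains $\deg$ since $\tau^2<1$. It contains every $\tilde\ell_\sigma$ by (\ref{estimates}), since $\tau\gamma<2\tau^2<\frac\tau2$.

Choose $\lambda_1,\dots,\lambda_s\in\Omega\cap N^*$ which generate the group $N^*$ and generate a cone containing $\deg$ and all the $\tilde\ell_\sigma$ in its interior. To do so, surround each of these finitely many forms by a small simplex in $\Omega$ and clear the denominators of the vertices. Then add a large multiple $\lambda$ of one of the resulting forms, and the sums of $\lambda$ with the elements of a basis of $N^*$. The map
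$$\iota=(\lambda_1,\dots,\lambda_s):W\to\QQ^s$$
identifies $N$ with a direct summand of $\ZZ^s$. An interior point of a cone is a combination of all the generators with positive coefficients. Hence there are rational linear forms $\alpha$ and $\beta_\sigma$ on $\QQ^s$, with all coefficients positive, such that $\alpha\circ\iota=\deg$ and $\beta_\sigma\circ\iota=\tilde\ell_\sigma$.

Now let $W'=\QQ^s\oplus\QQ^s$ and $N'=\ZZ^s\oplus\ZZ^s$, and put
\begin{align*}
A_1&=\QQ^s_{\geq0}\oplus0, & \varphi_1(x)&=(\deg(x)\iota(u),\ \iota(x)),\\
A_2&=0\oplus\QQ^s_{\geq0}, & \varphi_2(x)&=(\iota(x),\ \deg(x)\iota(u)).
\end{align*}
The maps $\varphi_i$ are injective and $\spn(A_i)\cap\varphi_i(W)=0$. Let $V'\subset N'$ consist of the $2s$ standard basis vectors and the vectors $\varphi_i(v)$, where $v\in V$ and $i=1,2$. These vectors are distinct: all coordinates of $\varphi_i(v)$ are positive, and $\varphi_1(v)=\varphi_2(w)$ would make $u$ proportional to $v$. Define $h'$ on $V'$ to be zero on the basis vectors and $\tilde h(v)$ on $\varphi_i(v)$.

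For a maximal cone $\sigma$ of $\Sigma$ let $\sigma^{(i)}=A_i+\varphi_i(\sigma)$. Its generators are the basis vectors in $A_i$ and the $\varphi_i(v)$ with $v\in V\cap\sigma$. They form part of a basis of $N'$, because modulo the former the latter become the vectors $\iota(v)$, which form part of a basis of $\ZZ^s$. Put
$$\ell'_{\sigma^{(1)}}(y,z)=\beta_\sigma(z),\qquad \ell'_{\sigma^{(2)}}(y,z)=\beta_\sigma(y).$$
The form $\ell'_{\sigma^{(i)}}$ is zero on the basis vectors in $A_i$ and positive on those in $A_{3-i}$. Its value on $\varphi_i(v)$ is $\tilde\ell_\sigma(v)$. Its value on $\varphi_{3-i}(v)$ is $\gamma\deg v$, which exceeds $\tilde h(v)$ by (\ref{estimates}). Thus $\ell'_{\sigma^{(i)}}\geq h'$ on $V'$, with equality exactly on the generators of $\sigma^{(i)}$.

Let $\xi$ and $\eta$ be two of the cones $\sigma^{(i)}$. The form $\ell'_\eta-\ell'_\xi$ vanishes on their common generators, is positive on the other generators of $\xi$, and is negative on the other generators of $\eta$. So $\xi\cap\eta$ is the face of both cones spanned by the common generators. It follows that the cones $\sigma^{(i)}$ are the maximal cones of a smooth fan $\Sigma'$, and that $\Sigma'$ is a double of $\Sigma$.

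It remains to check (a), (b) and the first equality in (c). Put
$$u'=(\iota(u),\iota(u)),\qquad \deg'(y,z)=\frac\gamma{2\tau}\big(\alpha(y)+\alpha(z)\big).$$
Then $\deg'$ is positive on $V'$ and $\ell'_{\sigma^{(i)}}(u')=\gamma=\deg'u'$. We have $\deg'\varphi_i(v)=\frac\gamma{2\tau}(1+\tau)\deg v>\frac12\deg v$, so by (\ref{estimates})
$$h'(\varphi_i(v))\leq\tau\deg v\leq 2\tau\deg'\varphi_i(v)\leq\varepsilon'\deg'\varphi_i(v).$$
This proves (b) and (c).

The point $u'$ is not in the span of $\sigma^{(i)}$, because $u\notin\spn\sigma$. For $v\in V$, the definition of $\Omega$ gives
$$\varphi_2(v)-\deg(v)\varphi_1(u)=\big(\iota(v)-\tau\deg(v)\iota(u),\ 0\big)\in A_1.$$
By linearity and symmetry, (\ref{interlock}) holds. Finally, $u'-\varphi_1(u)=((1-\tau)\iota(u),0)$ lies in $A_1$. By Lemma \ref{trap}, $u'$ is $(r+1)$-trapped by $\Sigma'$. \qed

\begin{corollary}\label{qproj}
The variety $X(\Sigma,N)$ of Theorem \ref{construction} is smooth and quasi-projective.
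\end{corollary}

\emph{Proof.} The fan is smooth, so the variety is. Clearing denominators, assume that $h$ is integral and $\ell_\sigma\in N^*$. Let $D_v$ be the prime divisor of the ray through $v$. The character $\chi^{\ell_\sigma}$ is a section of the line bundle $\OO(-\sum h(v)D_v)$, with divisor of zeros $\sum(\ell_\sigma(v)-h(v))D_v$. By (c), the complement of this divisor is the affine chart of $\sigma$. These charts cover the variety, so the line bundle is ample. \qed

\section{A growth theorem for $H^0(E,\OO(-nD))$}
Goodman \cite{Go} proved that an affine variety has a projective compactification whose boundary supports an ample divisor. Theorem \ref{growth} below is a substitute for this result for a scheme with an affine stratification. The property it provides is modelled on the behaviour of $q$-ample divisors on subvarieties \cite{To}, \cite{Ku}, \cite{Ot}, but we do not use that theory.

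\medskip

\noindent{\bf Definition.} {\it A line bundle $\mathcal L$ on a proper $k$-scheme $Y$ has property $G_m$ if for every field $L\supset k$, every proper $L$-scheme $E$ and every $k$-morphism $f:E\to Y$,
$$\dim_LH^0(E,f^*\mathcal L^{-n})=O(n^m)\qquad\text{as } n\to\infty.$$
A Cartier divisor $D$ has property $G_m$ if $\OO(D)$ does.}

\medskip

We write $h^0$ for $\dim_LH^0$, and we usually omit pull-backs from the notation. Property $G_m$ passes to positive powers and to pull-backs.

\begin{lemma}\label{devissage}
(i) If the bound in the definition holds on every integral closed subscheme of $E$, then it holds on $E$.

(ii) Let $Y_1,\dots,Y_t$ be proper schemes over $Y$ whose images cover $Y$. If the pull-back of $\mathcal L$ to each $Y_j$ has property $G_m$, then so does $\mathcal L$.
\end{lemma}

\emph{Proof.} The sheaf $\OO_E$ has a finite filtration whose quotients are ideal sheaves on integral closed subschemes \cite[Tag 01YF]{St}. This gives (i). For (ii) we may therefore take $E$ integral. Some $E\times_YY_j$ has an integral closed subscheme $E'$ that maps onto $E$, and sections pull back injectively from $E$ to $E'$. \qed

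\medskip

By a \emph{compactification} of a reduced scheme $U$ we mean a reduced proper scheme $Y$ containing $U$ as a dense open subset. One exists by Nagata's theorem. The blow-up of a compactification along a closed subscheme disjoint from $U$ is again a compactification.

\begin{theorem}\label{growth}
Let $U$ be a reduced scheme with $\asn U\leq m$. Then there are a compactification $Y$ of $U$ and an effective Cartier divisor $D$ on $Y$ with support $Y\setminus U$ that has property $G_m$.
\end{theorem}

\emph{Proof.} We use induction on $m$. Let $Z\subset U$ be a reduced closed subscheme such that $S=U\setminus Z$ is affine and $\asn Z\leq m-1$. If $m=0$, we take $Z=\emptyset$. For a compactification $Y$ of $U$ we write $\partial=Y\setminus U$, and we write $\bar Z$ for the reduced closure of $Z$.

We first find a compactification $Y$ and an effective Cartier divisor $D_1$ with support $\partial$ such that, if $Z\neq\emptyset$, the restriction of $D_1$ to $\bar Z$ has property $G_{m-1}$. Start with any $Y$. After a blow-up, $\partial$ is the support of an effective Cartier divisor $D_0$. If $Z=\emptyset$, take $D_1=D_0$.

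Otherwise, let $Z^+$ and $D^+$ be a compactification of $Z$ and a divisor given by the induction hypothesis. A proper modification that is an isomorphism over an open set is dominated by a blow-up with centre outside that set \cite[Tag 081T]{St}. We apply this to the closure of $Z$ in $\bar Z\times Z^+$, and blow up the resulting centre in $Y$. We may then assume that the identity of $Z$ extends to a morphism $\bar Z\to Z^+$. The pull-back of $D^+$ has support $\bar Z\setminus Z$; let $\mathfrak a\subset\OO_{\bar Z}$ be its ideal. Replacing $D^+$ by a multiple, we may assume $\mathfrak a\subset\OO(-D_0)\OO_{\bar Z}$. The sections of $\OO(-D_0)$ whose restrictions to $\bar Z$ lie in $\mathfrak a$ form an ideal that has zero set $\partial$ and restricts to $\mathfrak a$. Blowing up this ideal gives the required $Y$ and $D_1$.

Next we bring in the affine stratum. Let $y_0=1,y_1,\dots,y_t$ generate the $k$-algebra $\Gamma(S,\OO)$, and let $\mathfrak q\subset\OO_Y$ be an ideal with zero set $Y\setminus S=\bar Z\cup\partial$. By Deligne's formula $\Gamma(S,\OO)=\varinjlim{\rm Hom}(\mathfrak q^n,\OO_Y)$ \cite[Tag 01YB]{St}, we may replace $\mathfrak q$ by a power and assume that each $y_j$ extends to a homomorphism $\mathfrak q\to\OO_Y$, with $y_0$ the inclusion. Put $\mathfrak p=\sum y_j\mathfrak q\supset\mathfrak q$.

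Let $\tilde Y$ be the normalization of the blow-up of $\mathfrak p\mathfrak q$. When an ideal $\mathfrak b$ has become invertible, we write $[\mathfrak b]$ for the effective divisor it defines. On $\tilde Y$ the divisor $H=[\mathfrak q]-[\mathfrak p]$ is effective, and the $y_j$ generate $\OO(H)$. They define a morphism $\tilde Y\setminus H\to\mathbb A^t$. The preimage of $S$ is a dense open subset of $\tilde Y\setminus H$. It is finite over $\mathbb A^t$, so it is also closed in $\tilde Y\setminus H$. Therefore the support of $H$ is the whole preimage of $\bar Z\cup\partial$.

Hence there is an integer $e>0$ with $[\mathfrak p]\leq eH$. Also, after replacing $D_1$ by a multiple, we have
\begin{equation}\label{away}
H\leq D_1\quad\text{outside the preimage of }\bar Z.
\end{equation}

The divisor we want is the minimum of $H$ and $D_1$, but we have to realize it on a compactification of $U$. Put
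$$\mathfrak d=\OO_Y(-D_1),\qquad \mathfrak p'=\mathfrak p+\mathfrak d^e,\qquad \mathfrak q'=\mathfrak q+\mathfrak p'\mathfrak d.$$
These ideals are trivial on $U$, so the blow-up $Y'$ of $\mathfrak p'\mathfrak q'$ is a compactification of $U$. Since $\mathfrak q'\subset\mathfrak p'$, the divisor $D=[\mathfrak q']-[\mathfrak p']$ on $Y'$ is effective. We show that $Y'$ and $D$ have the required properties.

Let $Z'$ be the reduced closure of $Z$ in $Y'$, and let $Y''$ be the normalized blow-up of $\mathfrak p'\mathfrak q'$ in $\tilde Y$. The images of $Z'$ and $Y''$ cover $Y'$. On $Z'$ the ideal $\mathfrak q$ is zero, so $D=D_1$ there. In particular $D$ has property $G_m$ on $Z'$.

We claim that for every divisorial valuation $\nu$ of the function field of a component of $Y''$,
\begin{equation}\label{min}
\nu(D)=\min\{\nu(H),\nu(D_1)\}.
\end{equation}
By definition, $\nu(D)=\min\{\nu(\mathfrak q)-\nu(\mathfrak p'),\nu(D_1)\}$. If $\nu(\mathfrak p)\leq e\nu(D_1)$, then $\nu(\mathfrak p')=\nu(\mathfrak p)$ and (\ref{min}) is clear. Otherwise
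$$\nu(\mathfrak q)-\nu(\mathfrak p')\geq\nu(H)\geq\nu(\mathfrak p)/e>\nu(D_1),$$
and both sides of (\ref{min}) equal $\nu(D_1)$. This proves the claim.

The support of $H$ contains that of $D_1$. So (\ref{min}) shows that $D$ and $D_1$ have the same support on $Y''$, and therefore the support of $D$ in $Y'$ is $Y'\setminus U$. It also shows that the divisors $F=H-D$ and $D_1-D$ on $Y''$ are effective and that no divisorial valuation is positive on both. Hence they are disjoint, and
$$\OO(D)|_F\cong\OO(D_1)|_F.$$
By (\ref{away}), the support of $F$ lies over $\bar Z$.

By Lemma \ref{devissage} it remains to bound $h^0(E,\OO(-nD))$ for an integral proper $L$-scheme $E$ with a morphism to $Y''$. Let $E_1\subset E$ be the scheme-theoretic preimage of $F$ and put $a_n=h^0(E_1,\OO(-nD))$. If $m=0$, then $E_1$ is empty and $a_n=0$. If $m>0$, then
$$a_n=h^0(E_1,\OO(-nD_1))=O(n^{m-1})$$
by Lemma \ref{devissage}(i), since every integral closed subscheme of $E_1$ maps to $\bar Z$. This settles the case $E_1=E$.

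Otherwise $E_1$ is an effective Cartier divisor on $E$. For $0\leq j<n$ we have the exact sequence
$$0\to\OO_E(-nD-(j+1)F)\to\OO_E(-nD-jF)\to\OO_{E_1}(-nD-jF)\to0,$$
and $nD+jF=(n-j)D+jH$. The bundle $\OO(H)$ is globally generated and $L$ is infinite, so on each of $E$ and $E_1$ it has a section that is not a zero divisor. Multiplication by powers of these sections gives
$$h^0(E_1,\OO(-nD-jF))\leq a_{n-j},\qquad h^0(E,\OO(-nH))\leq h^0(E,\OO).$$
Therefore
$$h^0(E,\OO(-nD))\leq h^0(E,\OO)+a_1+\dots+a_n=O(n^m).\qed$$

\medskip

We use property $G_m$ through the following purity theorem. Compare Ottem's proof that ample subschemes are equidimensional \cite[Section 3]{Ot}, which bounds the fibres of a blow-up by a similar positivity argument.

\begin{theorem}\label{purity}
Let $r\geq 1$. Let $Y$ be a proper variety with function field $K$, and let $D$ be a Cartier divisor on $Y$ with property $G_{r-1}$. Let $X$ be a variety with the same function field and let $z\in K^*$. Assume that $\nu(D)\leq\nu(z)$ for every divisorial valuation $\nu$ of $K$ that has a centre of codimension at most $r$ on $X$. Then $\nu(D)\leq\nu(z)$ for every divisorial valuation that has a centre on $X$.
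\end{theorem}

\emph{Proof.} Choose a normal variety $\Gamma$, proper and birational over $X$, which maps to $Y$ and on which the fractional ideal $\OO+\OO(D-{\rm div}\,z)$ has become invertible. Write this ideal as $\OO(E)$. Then
$$D-{\rm div}\,z=E-E',$$
where $E$ and $E'$ are disjoint effective Cartier divisors. It is enough to show that $E=0$.

Suppose $E\neq0$. Let $x$ be a generic point of the image of $E$ in $X$, let $R=\OO_{X,x}$ and let $d=\dim R$. Some component of $E$ defines a valuation with centre $x$ and with $\nu(D)>\nu(z)$. Hence $d\geq r+1$.

Lifting a transcendence basis of the residue field of $R$ over $k$, we get a subfield $L\subset R$ over which the residue field is finite. The scheme $E_R=E\times_X{\rm Spec}\,R$ is proper over $R$ and lies over the closed point. So it is proper over an Artinian quotient of $R$, and hence over $L$. Since $E$ and $E'$ are disjoint, $\OO(-E)$ and $\OO(-D)$ have isomorphic restrictions to $E_R$. Let $J_n$ be the kernel of $R\to H^0(nE_R,\OO)$. Filtering by the powers of $\OO(-E)$, we get
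\begin{equation}\label{colength}
\dim_LR/J_n\leq\sum_{j=0}^{n-1}h^0(E_R,\OO(-jD))=O(n^r).
\end{equation}

Since $\Gamma$ is normal, it is regular at some closed point $y$ of $E_R$. The residue field of $y$ is finite over that of $x$, so $\OO_{\Gamma,y}$ has dimension $d$. Let $t_1,\dots,t_d$ be a regular system of parameters at $y$. Choose a non-zero $g\in R$ with $gt_j\in R$ for all $j$, and let $b$ be the order of $g$ at $y$.

If $f$ is a non-zero polynomial over $L$ of degree at most $s$, then $g^sf(t_1,\dots,t_d)$ lies in $R$ and has order at most $s(b+1)$ at $y$. The elements of $J_n$ have order at least $n$ at $y$. Hence for $n=s(b+1)+1$,
$$\dim_LR/J_n\geq\binom{s+d}{d}.$$
Since $d\geq r+1$, this contradicts (\ref{colength}) for large $s$. \qed

\section{The main results}
The following theorem is the maximum principle announced in the Introduction. It holds for every fan.

\begin{theorem}\label{principle}
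Let $\Sigma$ be a fan in $W$, let $N\subset W$ be a lattice and let $U'$ be a variety with a finite surjective morphism to $U=X(\Sigma,N)$. Assume that $\asn U'\leq r-1$. Then there is an $r$-convex function $\rho:W\to\RR_{\geq0}$ that is positive outside $|\Sigma|$ and satisfies $\rho(x)\leq C\dist(x,|\Sigma|)$ for some constant $C$. In particular, every point that is $r$-trapped by $\Sigma$ lies in $|\Sigma|$.
\end{theorem}

\emph{Proof.} By Theorem \ref{growth}, $U'$ has a compactification $Y$ whose boundary is the support of an effective Cartier divisor $D$ with property $G_{r-1}$. Let $K$ be the function field of $U'$, and let $\mathcal V$ be the set of non-negative rational multiples of divisorial valuations of $K$. For $\nu\in\mathcal V$ define $\trop\nu\in W$ by
$$\lambda(\trop\nu)=\nu(\chi^\lambda)\qquad\text{for }\lambda\in N^*.$$

Let $\sigma\subset W$ be a cone containing no line, and let $X_\sigma$ be its affine toric variety. A valuation $\nu$ has a centre on $X_\sigma$ if and only if $\trop\nu\in\sigma$. The centre then lies in the orbit of the smallest face $\sigma_0$ of $\sigma$ containing $\trop\nu$, and this orbit has codimension $\dim\sigma_0$. Taking for $\sigma$ a ray, and for $\nu$ a multiple of an extension to $K$ of the valuation of its divisor, we see that $\trop:\mathcal V\to W$ is surjective. Put
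$$\rho(x)=\sup\{\nu(D):\ \nu\in\mathcal V,\ \trop\nu=x\}.$$

We have $\nu(D)=0$ if and only if $\nu$ has a centre on $U'$. Since $U'\to U$ is proper, this happens if and only if $\nu$ has a centre on $U$, that is, if and only if $\trop\nu\in|\Sigma|$. Thus $\rho$ is homogeneous, vanishes on $|\Sigma|$ and is positive elsewhere.

Next we prove the upper bound, which also shows that $\rho$ is finite. Let $\sigma\in\Sigma$ and let $\lambda_1,\dots,\lambda_t\in N^*$ generate the dual cone. Choose a normal proper model of $K$ over $Y$ on which every $\chi^{\lambda_j}$ defines a morphism to $\mathbb P^1$, and let $\Psi$ be the sum of the polar divisors of these functions. Then
$$\nu(\Psi)=\sum_j\max\{0,-\lambda_j(\trop\nu)\}\qquad\text{for all }\nu\in\mathcal V.$$
If $\nu(\Psi)=0$, then $\trop\nu\in\sigma$, so $\nu(D)=0$. Applying this to the prime divisors of the model, we find that $D\leq C_1\Psi$ for some $C_1$. Hence
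$$\rho(x)\leq C_1\sum_j\max\{0,-\lambda_j(x)\}\leq C_2\dist(x,\sigma).$$
Since $\Sigma$ is finite, $\rho(x)\leq C\dist(x,|\Sigma|)$ for some $C$.

It remains to prove $r$-convexity. Let $\sigma\subset W$ be any cone containing no line, and suppose that $\rho\leq\ell$ on its faces of dimension at most $r$. The dual cone of $\sigma$ has non-empty interior, so $\ell$ is a limit of rational forms that are at least $\ell$ on $\sigma$. We may therefore assume that $b\ell\in N^*$ for some integer $b>0$.

Let $X$ be the normalization of $X_\sigma$ in $K$ and let $z=\chi^{b\ell}$. Suppose that a divisorial valuation $\nu$ has a centre of codimension at most $r$ on $X$. Then its centre on $X_\sigma$ has codimension at most $r$ too, so $\trop\nu$ lies in a face of $\sigma$ of dimension at most $r$. Hence
$$\nu(bD)\leq b\rho(\trop\nu)\leq b\ell(\trop\nu)=\nu(z).$$
By Theorem \ref{purity}, $\nu(bD)\leq\nu(z)$ for every $\nu\in\mathcal V$ with a centre on $X$, that is, whenever $\trop\nu\in\sigma$. This says that $\rho\leq\ell$ on $\sigma$. \qed

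\medskip

Theorem \ref{maintheorem} follows from Theorem \ref{construction} and the next corollary. Corollary \ref{maincoro} then follows from the inequality $\asn\leq\acn$.

\begin{corollary}\label{final}
Let $1\leq c\leq a$. Let $\Sigma$ and $N$ be given by Theorem \ref{construction} for $r=a$ and any $\varepsilon$, and let $U=X(\Sigma,N)$. Then $U$ is smooth and quasi-projective. If $U'$ is a variety with a finite surjective morphism to $U$, then

(a) $\cd U'=c$;

(b) $\ecd Z\leq\dim Z+c$ for every closed subscheme $Z\subset U'$;

(c) $\asn U'=a$.
\end{corollary}

\emph{Proof.} Corollaries \ref{qproj} and \ref{upper} give everything except the inequality $\asn U'\geq a$. The point $u$ of Theorem \ref{construction} is $a$-trapped by $\Sigma$ and does not lie in $|\Sigma|$. By Theorem \ref{principle}, this is incompatible with $\asn U'\leq a-1$. \qed

\medskip

Together with statement (i) of the Introduction, this determines all possible values of the two invariants.

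\begin{corollary}
A pair of integers $(c,a)$ equals $(\cd U,\asn U)$ for some variety $U$ over $k$ if and only if $c=a=0$ or $1\leq c\leq a$. Every such pair is realized by a smooth quasi-projective toric variety.
\end{corollary}

For $a>c$ our varieties are not quasi-affine. Indeed, the ray through $\varphi_1(v)$ lies in the interior of the cone generated by the fan, so every regular function is constant on the corresponding divisor. Our results therefore leave the following case undecided.

\medskip

\noindent{\bf Open question.} {\it In characteristic zero, is $\asn U$ bounded by a function of $\cd U$ when $U$ is quasi-affine?}

\end{document}
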